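\documentclass[11pt, twoside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{fact}[theor]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{examps}[theor]{Examples}

\numberwithin{equation}{section}

\newcommand{\acl}{\mathrm{acl}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\crd}{\mathrm{crd}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\es}{\emptyset}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mbZ}{\mathbb{Z}}

\title[Bi-interpretability with a finite vocabulary]
{Bi-interpretability of $\omega$-categorical structures with a finite vocabulary}
\author{Claude}
\date{Autonomous unpublished manuscript}

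\begin{document}

\begin{abstract}
Let $\mcM$ be a countable $\omega$-categorical structure with a finite vocabulary and let $G = \Aut(\mcM)$.
Nies has asked whether the group $\Out(G)$ of outer continuous automorphisms of $G$ must be finite.
Our first main result is that the groups which occur as $\Out(G)$ are exactly the countable groups.
The second is that bi-interpretability of such structures is Borel bireducible with the universal countable Borel
equivalence relation, whereas Nies, Schlicht and Tent had suggested that it might be smooth.
Both results hold for 3-transitive supersimple structures of SU-rank 1 with three relations of arity 4.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A countably infinite structure $\mcM$ is {\em $\omega$-categorical} if every countable model of its theory is isomorphic to it.
Two such structures are bi-interpretable exactly when their automorphism groups are isomorphic as topological groups \cite{AZ}.
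For $G = \Aut(\mcM)$, let $\Out(G)$ be the group of topological automorphisms of $G$ modulo the inner ones.
It records the essentially different ways in which $\mcM$ is bi-interpretable with itself.
For the rational order, for example, it has two elements.

The classification of $\omega$-categorical structures up to bi-interpretability has been studied with the tools of
descriptive set theory since \cite{KNT, RZ}.
Nies, Schlicht and Tent \cite{NST} proved that bi-interpretability is Borel reducible to $E_\infty$, the universal countable Borel equivalence relation.
They did not decide whether it is {\em smooth}, that is, reducible to equality of real numbers,
and they singled out finite vocabularies as a case in which it may be.
Smoothness was later proved by Paolini \cite{Pao} for structures with weak elimination of imaginaries,
and by Nies and Paolini \cite{NP} for structures without algebraicity and for groups with finitely many
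conjugacy classes of `essential' subgroups. In all these cases $\Out(G)$ is profinite \cite{NP}.
Feller and Pinsker \cite{FP} obtained a similar smoothness theorem for templates of constraint satisfaction problems.

When the vocabulary is finite, $\Out(G)$ is countable, so it is finite in all the cases just mentioned.
We consider the following two problems. The first was posed by Nies \cite[Section~2]{Open}, and the second comes from the introduction of \cite{NST}.

\begin{itemize}
\item[] {\em If $\mcM$ is $\omega$-categorical and has a finite vocabulary, is $\Out(\Aut(\mcM))$ finite?}
\item[] {\em Is bi-interpretability smooth on the $\omega$-categorical structures with a finite vocabulary?}
\end{itemize}

\noindent
Both answers are negative, and in each case the known upper bound is attained.
Let $V_0$ be the vocabulary which consists of three relation symbols $R_1, R_2, R_3$ of arity~4.

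\begin{theor}\label{first main result}
For every countable group $\Lambda$ there is an $\omega$-categorical $V_0$-structure $\mcM$, which is 3-transitive and supersimple with SU-rank 1,
such that $\Out(\Aut(\mcM)) \cong \Lambda$.
Hence the groups $\Out(\Aut(\mcM))$, for $\omega$-categorical $\mcM$ with a finite vocabulary, are exactly the countable groups.
\end{theor}

\begin{theor}\label{second main result}
Bi-interpretability of $\omega$-categorical $V_0$-structures is Borel bireducible with $E_\infty$. In particular it is not smooth.
The reduction of $E_\infty$ can be chosen so that all its values are 3-transitive and supersimple with SU-rank 1.
\end{theor}

\noindent
Templates of constraint satisfaction problems have finite vocabularies, and they are compared by primitive positive (pp) bi-interpretability.
By \cite{FP} this relation is smooth on the transitive $\omega$-categorical model-complete cores without algebraicity.
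Our construction shows that the last hypothesis cannot be removed.

\begin{cor}\label{corollary about templates}
$E_\infty$ is Borel reducible to pp-bi-interpretability of transitive $\omega$-categorical model-complete cores with four relations of arity 4.
\end{cor}

\noindent
One step of the method resembles Koponen's work \cite{Kop} on binary homogeneous 1-based structures, which builds on \cite{Djo}.
There an element is represented by a finite set of {\em coordinates} of SU-rank 1 from its algebraic closure,
the symmetries of this set are brought under control, and an interpretation is read off from the coordinates.
We attach a finite set of coordinates to every open subgroup, and deduce that every isomorphism between two of our groups is
induced by a bijection between their coordinates.
In \cite{Kop} the coordinates lie in finitely many sorts.
Here there may be infinitely many sorts of coordinates, each of which generates all the others, and they are arranged along a prescribed labelled graph $\Gamma$.
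Any one of these sorts can serve as the universe. The automorphism group remembers $\Gamma$, but not which sort was chosen.
To obtain $\omega$-categoricity and sim\-plic\-ity we use a many-sorted form of Hrushovski's predimension construction
\cite{Hru}; see also \cite{Ev} and \cite[Chapter~6]{Wag}.

The main difficulty is to keep the vocabulary finite.
Another well known method of Hrushovski encodes an $\omega$-categorical structure in one with a finite vocabulary (see \cite{BEKP}).
But it adds a new sort and changes the automorphism group, and it need not preserve bi-interpretability.
We therefore add no sort for the coding.
Each sort of coordinates encodes the whole structure, including all the codes, by the same rules.
As codes we use rigid, pairwise non-embeddable finite configurations.
Rigid configurations stand for ordered tuples in the examples of \cite{Kop}, and the use of antichains goes back to Henson \cite{Hen}.
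The resulting structures are not homogeneous, and our arguments leave the homogeneous case of both theorems untouched.

Section~\ref{Preliminaries} collects the background.
Section~\ref{Main section} contains the construction, the proofs of the results above and some examples.
These proofs depend on Lemma~\ref{codes exist}, the main technical result, which is proved in Section~\ref{Technical section}.

\section{Preliminaries}\label{Preliminaries}

\subsection{General notation and terminology}

Structures are denoted by $\mcM, \mcN$ and their universes by $M, N$. Finite tuples are written $\bar a, \bar b, \ldots$,
and a tuple is sometimes identified with the set of its entries.
If a group $G$ acts on a set, then $G_a$ is the stabilizer of the point $a$ and $G_{(A)}$ is the pointwise stabilizer of the set $A$.
Permutation groups carry the topology of pointwise convergence, and isomorphisms between them are topological.
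A structure is {\em 3-transitive} if its automorphism group is transitive on triples of distinct elements.
We write $F_2$ for the free group on two generators $s, t$.

\subsection{$\omega$-categorical structures and interpretability}

The first part of the next fact can be found in \cite[Section~7.3]{Hod}, and the second is due to Coquand \cite{AZ}.
The third is recorded in \cite[Section~2]{Open}. It holds because an element of $\Out(\Aut(\mcM))$ is determined by the finitely many
formulas which interpret $\mcM$ in itself.

\begin{fact}\label{omega-categorical facts}
(i) A countably infinite structure $\mcM$ is $\omega$-categorical if and only if $\Aut(\mcM)$ has finitely many orbits on $M^n$ for every $n$.
In that case the $\es$-definable relations are the unions of orbits.\\
(ii) Countably infinite $\omega$-categorical structures are bi-interpretable if and only if their automorphism groups are isomorphic.\\
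(iii) If $\mcM$ is $\omega$-categorical and has a finite vocabulary, then $\Out(\Aut(\mcM))$ is countable.
\end{fact}

\noindent
A formula is {\em pp} if it is an existentially quantified conjunction of atomic formulas.
A {\em polymorphism} of $\mcM$ is a homomorphism from a finite power of $\mcM$ to $\mcM$.
An $\omega$-categorical structure is a {\em model-complete core} if all orbits of tuples are pp-definable.
A {\em pp-bi-interpretation} is a bi-interpretation given by pp-formulas.
For these notions and the following fact see \cite{Bod}; part~(i) is due to Bodirsky and Ne\v{s}et\v{r}il.

\begin{fact}\label{pp facts}
(i) In an $\omega$-categorical structure, every relation preserved by all polymorphisms is pp-definable.\\
(ii) An operation which preserves the relation $x = y \vee x' = y'$ depends on at most one argument.
\end{fact}

\subsection{Simple structures}

For simplicity and SU-rank we refer to \cite{Wag}. Only the following criterion is needed.

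\begin{fact}\label{criterion for rank 1}
Let $\mcM$ be $\omega$-categorical. Suppose that $\{\varphi(x, g_j\bar b) : j < \omega\}$ has an infinite consistent subset
whenever $x$ is a single variable, $\varphi(x, \bar b)$ has infinitely many solutions and $g_0, g_1, \ldots \in \Aut(\mcM)$.
Then $\mcM$ is supersimple with SU-rank~1.
\end{fact}

\noindent
Indeed, dividing over $\es$ is witnessed inside $\mcM$, by $\omega$-saturation.
So the hypothesis says that a formula in one variable can divide only if it is algebraic, and simplicity can be tested on formulas in one variable.

\subsection{Borel reducibility}

An equivalence relation $E$ is {\em Borel reducible} to $E'$ if there is a Borel map $p$ such that $x E y$ holds exactly when $p(x) E' p(y)$.
The relation $E_\infty$ is a Borel equivalence relation with countable classes to which every other such relation is Borel reducible. It is not smooth.
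Structures with universe $\omega$, and subgroups of $F_2$, are regarded as points of Cantor spaces in the usual way.

\begin{fact}\label{Borel facts}
(i) {\rm \cite{TV, ACH}} Conjugacy of subgroups of $F_2$ is Borel bireducible with $E_\infty$.\\
(ii) {\rm \cite{NST, RZ}} The $\omega$-categorical structures of a countable vocabulary, with universe $\omega$, form a Borel set,
and bi-interpretability on this set is Borel reducible to $E_\infty$.
\end{fact}

\subsection{Predimension and closed sets}

By a {\em hypergraph} we mean a set with a collection of 5-element subsets, called {\em edges}.
A subset of a hypergraph carries all the edges that it contains.
For finite $X$ let $\delta(X)$ be $|X|$ minus the number of edges contained in $X$. Then
\begin{equation}\label{submodularity}
\delta(X \cup Y) + \delta(X \cap Y) \ \leq \ \delta(X) + \delta(Y).
\end{equation}

\begin{defin}\label{definition of closed}
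(i) A finite subset $A$ of a hypergraph $B$ is {\em closed}, written $A \leq B$, if $\delta(X) > \delta(A)$ for all finite $X$ with $A \subsetneq X \subseteq B$.\\
(ii) Let $f(n) = n$ for $0 \leq n \leq 3$, $f(4) = 5$ and $f(n+1) = (f(n)+1)^3$ for $n \geq 4$.
A hypergraph is {\em sparse} if every finite subset $X$ satisfies $\delta(X) \geq 0$ and $|X| \leq f(\delta(X))$.\\
(iii) $B$ is the {\em free amalgam} of $B_1$ and $B_2$ over $A$ if $B = B_1 \cup B_2$, $A = B_1 \cap B_2$ and every edge of $B$ lies in $B_1$ or in $B_2$.
\end{defin}

\begin{lem}\label{basic properties of closure}
Let $B$ be a hypergraph.\\
(i) If $A \leq B$ and $X \subseteq B$ is finite, then $\delta(A \cap X) \leq \delta(X)$, with equality only if $X \subseteq A$.
Hence $A \cap X \leq X$, the relation $\leq$ is transitive, and intersections of closed sets are closed.\\
(ii) If $B$ is the free amalgam of finite sets $B_1, B_2$ over $A$ and $A \leq B_2$, then $B_1 \leq B$.\\
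(iii) If $B$ is sparse, then every finite $X \subseteq B$ has a least closed superset $\cl(X)$, and $\delta(\cl(X)) \leq \delta(Y)$ for all finite $Y \supseteq X$.
If $X \subseteq A \leq B$, then $\cl(X)$ is the same in $A$ as in $B$.\\
(iv) If $B$ is sparse, then sets with at most three points are closed.
A set with four points lies in at most one edge. This edge is its closure, and if there is no such edge then the set is closed.
\end{lem}

\noindent
{\bf Proof.}
(i) If $X \not\subseteq A$, then $\delta(X) - \delta(A \cap X) \geq \delta(A \cup X) - \delta(A) > 0$ by~(\ref{submodularity}). The other claims follow from this one.

(ii) If $B_1 \subsetneq X \subseteq B$, then $\delta(X) - \delta(B_1) = \delta(X \cap B_2) - \delta(A) > 0$.

(iii) Among the finite supersets of $X$ with least $\delta$, choose $Y$ of greatest size, which is possible by sparseness.
Then $Y$ is closed, and by~(i) it is contained in every closed superset of $X$. The last claim follows from~(i) as well.

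(iv) If $|X| \leq 4$ then $|\cl(X)| \leq f(|X|)$. So $\cl(X) = X$, unless $|X| = 4$ and $\cl(X)$ has five points and $\delta(\cl(X)) = 4$, in which case it is an edge.
If $|X| = 4$ and $e \supseteq X$ is an edge, then $\delta(e \cap \cl(X)) = 4 = \delta(e)$, so $e = \cl(X)$ by~(i).
\hfill $\square$

\section{Structures with many sorts of coordinates}\label{Main section}

\begin{defin}
A {\em frame} is a nonempty set $\Gamma$ with three permutations $r_1, r_2, r_3$, written on the right, such that:
\begin{itemize}
\item[(a)] for every $v \in \Gamma$ the points $v, vr_1, vr_2, vr_3$ are distinct;
\item[(b)] for all $v, w \in \Gamma$ there is a word $u$ in the letters $r_1, r_2, r_3$ (without inverses) such that $vu = w$.
\end{itemize}
An {\em isomorphism} of frames is a bijection which commutes with each $r_i$.
\end{defin}

\noindent
A frame is countable by~(b). Until further notice,
\begin{itemize}
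\item[] {\bf $\Gamma$ is a fixed frame.}
\end{itemize}

\begin{defin}
A {\em $\Gamma$-hypergraph} is a hypergraph whose points have {\em colours} in $\Gamma$, such that every edge consists of four points of some colour $v$ and
one point of colour $vr_i$, for some $i$.
The four points form the {\em base} of the edge, the fifth is its {\em tip}, and $i$ is its {\em label}. These are well defined by~(a).
Embeddings of $\Gamma$-hypergraphs preserve colours.
\end{defin}

\noindent
In a sparse $\Gamma$-hypergraph a set is the base of at most one edge. If it is a base, we give it the label of that edge.
By Lemma~\ref{basic properties of closure}~(iv), the edge lies in every closed set which contains the base.

\begin{defin}
(i) A {\em pattern} is a finite set together with a labelling of its 3-element subsets by $1, 2, 3$.
If $P$ is a pattern and $\sigma$ permutes $\{1,2,3\}$, then $\sigma P$ is obtained by applying $\sigma$ to all labels.\\
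(ii) For $n \geq 6$, the pattern $P_n$ has points $1, \ldots, n$, read modulo $n$.
The {\em consecutive} triples $\{j, j+1, j+2\}$ have label 1, the triple $\{1,2,4\}$ has label 3, and all other triples have label 2.\\
(iii) A {\em fan} in a sparse $\Gamma$-hypergraph consists of a point $z$, its {\em apex}, and a set $Y \not\ni z$ with $|Y| \geq 3$, such that
$\{z\} \cup T$ is a base for every triple $T \subseteq Y$. All points of a fan have the same colour.
The {\em pattern of the fan} is $Y$, where $T$ has the label of $\{z\} \cup T$.
\end{defin}

\noindent
The next definition names colours by words, relative to the colour of a given tuple. Thus it does not favour any point of $\Gamma$.

\begin{defin}
A {\em template} $\tau$ is a finite hypergraph with a distinguished tuple of $m(\tau) \geq 1$ distinct points and with a word in $r_1, r_2, r_3$ attached to each point.
Let $\bar a$ be a tuple of distinct points of colour $v$ in a sparse $\Gamma$-hypergraph.
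We say that $\tau$ {\em describes} $\bar a$ if there is an isomorphism of hypergraphs from $\tau$ onto $\cl(\bar a)$ which sends the distinguished tuple to $\bar a$,
and sends each point with word $u$ to a point of colour $vu$.
\end{defin}

\noindent
By~(b), every nonempty such $\bar a$ is described by some template.
There are countably many templates up to isomorphism.
Independently of $\Gamma$, we fix an injective assignment of a number $n(\tau) \geq 2m(\tau) + 4$ to each of them.

\begin{defin}\label{definition of the class}
(i) Let $\tau$ be a template, $n = n(\tau)$ and $m = m(\tau)$.
A {\em code for $\tau$} is a fan with an enumeration $Y = \{y_1, \ldots, y_n\}$ such that $j \mapsto y_j$ is an isomorphism from $P_n$ onto its pattern.
The {\em subject} of the code is the tuple $(y_6, y_8, \ldots, y_{2m+4})$.
The code is {\em correct} if $\tau$ describes its subject.\\
(ii) $\mcK_\Gamma$ is the class of finite sparse $\Gamma$-hypergraphs in which every code is correct.
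\end{defin}

\noindent
If $A \leq B$ and $B$ is sparse, then a code whose points lie in $A$ is a code of $A$, and it is correct in $A$ exactly when it is correct in $B$.
In particular, closed subsets of members of $\mcK_\Gamma$ belong to $\mcK_\Gamma$.

\begin{lem}\label{three pieces}
Let $D = D_1 \cup D_2 \cup D_3$ be a $\Gamma$-hypergraph such that $D_i \in \mcK_\Gamma$ and $D_i \leq D$ for each $i$, and such that every edge lies in some $D_i$.
Then $D \in \mcK_\Gamma$.
\end{lem}

\noindent
{\bf Proof.}
Suppose that $X \subseteq D$ is not contained in any $D_i$, and let $X_i = X \cap D_i$.
By Lemma~\ref{basic properties of closure}~(i), $0 \leq \delta(X_i) < \delta(X)$.
If $\delta(X) \geq 5$, then $|X| \leq 3f(\delta(X) - 1) \leq f(\delta(X))$.
If $\delta(X) \leq 4$, then each $X_i$ has at most three points, so $X$ contains no edge and $|X| = \delta(X)$.
Hence $D$ is sparse.

Any three points of a fan lie in a common edge, and hence in a common $D_i$.
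If a fan had a point outside $D_i$ for each $i$, these points would contradict this.
So every code lies in some $D_i$, and is therefore correct.
\hfill $\square$
\\

\noindent
Taking $D_3 = \es$ and using Lemma~\ref{basic properties of closure}~(ii), we see that $\mcK_\Gamma$ is closed under free amalgams over sets which are closed on both sides.
The empty set is closed in every member.
So Fra\"{\i}ss\'e's construction gives a countable $\Gamma$-hypergraph $\mcN = \mcN_\Gamma$, which is the union of a chain of closed subsets belonging to $\mcK_\Gamma$,
with the {\em extension property}:
\begin{itemize}
\item[] if $A \leq N$ and $A \leq B \in \mcK_\Gamma$, then $B$ embeds over $A$ onto a closed subset of $N$.
\end{itemize}
By back and forth, $\mcN$ is unique up to isomorphism, and every isomorphism between closed subsets of $N$ extends to an automorphism.
Moreover $\mcN$ is sparse and all its codes are correct.
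Let $G = G_\Gamma = \Aut(\mcN)$, and let $N_v$ be the set of points of colour $v$.

\begin{lem}\label{basic properties of N}
(i) For finite $X \subseteq N$, the points with finite $G_{(X)}$-orbit are exactly those of $\cl(X)$.\\
(ii) The sets $N_v$ are the orbits of $G$. Each is infinite, and $G$ is 3-transitive on it.\\
(iii) $G$ has finitely many orbits on $(N_v)^m$, for all $v$ and $m$.\\
(iv) For all $v \in \Gamma$ and $b \in N$ there is a finite $X \subseteq N_v$ such that $G_{(X)} \leq G_b$.
\end{lem}

\noindent
{\bf Proof.}
(i) The set $A = \cl(X)$ is finite and $G_{(X)}$-invariant.
If $b \notin A$, then the free amalgam over $A$ of any finite number of copies of $\cl(A \cup \{b\})$ embeds over $A$ onto a closed set.
All the copies of $b$ lie in one $G_{(A)}$-orbit.

(ii) This follows from~(i) and Lemma~\ref{basic properties of closure}~(iv), since a single point of colour $v$ is a member of $\mcK_\Gamma$.

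(iii) Let $\bar a \in (N_v)^m$. Then $|\cl(\bar a)| \leq f(m)$.
Every connected component of $\cl(\bar a)$ meets $\bar a$, since otherwise its removal would decrease $\delta$.
So every colour in $\cl(\bar a)$ is reached from $v$ by at most $f(m)$ applications of $r_1^{\pm 1}, r_2^{\pm 1}, r_3^{\pm 1}$.
This leaves finitely many isomorphism types for $(\cl(\bar a), \bar a)$.

(iv) A single edge belongs to $\mcK_\Gamma$. By the extension property, every point of colour $wr_i$ is the tip of an edge whose base has colour $w$.
An automorphism which fixes the base fixes the tip. Now use~(b) and induction on the length of words.
\hfill $\square$
\\

\noindent
So far we have only used that incorrect codes are forbidden. The next lemma says that there are enough fans.
Its proof is postponed to Section~\ref{Technical section}.

\begin{lem}\label{codes exist}
Let $v \in \Gamma$.\\
(i) If $\bar a$ is a tuple of distinct points of $N_v$ which is described by $\tau$, then $\bar a$ is the subject of a code for $\tau$ in $\mcN$.\\
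(ii) If $n \geq 6$ and $\sigma$ is a nontrivial permutation of $\{1,2,3\}$, then $N_v$ contains a fan whose pattern is isomorphic to $\sigma P_n$.
\end{lem}

\begin{defin}
For $v \in \Gamma$, let $\mcM_{\Gamma, v}$ be the $V_0$-structure with universe $N_v$ in which $R_i(x_1, x_2, x_3, x_4)$ holds if and only if
$\{x_1, x_2, x_3, x_4\}$ is a base with label $i$.
\end{defin}

\begin{prop}\label{finite vocabulary suffices}
Restriction to $N_v$ is an isomorphism from $G$ onto $\Aut(\mcM_{\Gamma, v})$.
The structure $\mcM_{\Gamma, v}$ is $\omega$-categorical and 3-transitive, and all its orbits of tuples are pp-definable.
\end{prop}

\noindent
{\bf Proof.}
Let $\bar a$ be a nonempty tuple of distinct points of $N_v$, and choose $\tau$ which describes it.
The statement `$\bar x$ is the subject of a code for $\tau$' is expressed by a pp-formula $\varphi_\tau(\bar x)$ of $\mcM_{\Gamma, v}$.
(No inequalities are needed, because any two points of a fan lie in a common base.)
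By Lemma~\ref{codes exist}~(i), $\varphi_\tau$ holds on the $G$-orbit of $\bar a$.
Conversely, if $\varphi_\tau(\bar b)$ holds then $\tau$ describes $\bar b$, since codes are correct.
So $(\cl(\bar b), \bar b) \cong (\cl(\bar a), \bar a)$, and $\bar b$ lies in that orbit.
Adding equalities for repeated entries, we find that every $G$-orbit of tuples from $N_v$ is pp-definable in $\mcM_{\Gamma, v}$.

It follows that the image of $G$ under restriction is dense in $\Aut(\mcM_{\Gamma, v})$.
By Lemma~\ref{basic properties of N}~(iv), restriction is an embedding of topological groups.
Since $G$ is Polish, the image is closed, so it is all of $\Aut(\mcM_{\Gamma, v})$.
The remaining claims follow from Lemma~\ref{basic properties of N}~(ii) and~(iii).
\hfill $\square$
\\

\noindent
We turn to simplicity. The following is a version of the independence theorem for single points.

\begin{lem}\label{independence theorem}
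Let $B, B' \leq N$ and $C = B \cap B'$. Suppose that $a \notin B$ and $a' \notin B'$ lie in the same $G_{(C)}$-orbit.
Then some point outside $\cl(B \cup B')$ lies both in the $G_{(B)}$-orbit of $a$ and in the $G_{(B')}$-orbit of $a'$.
\end{lem}

\noindent
{\bf Proof.}
Let $C^+ = \cl(C \cup \{a\})$. Since $C$ and $B$ are closed,
\[ \delta(C) \ \leq \ \delta(C^+ \cap B) \ < \ \delta(C^+) \ \leq \ \delta(C) + 1. \]
Hence $\delta(C^+) = \delta(C) + 1$ and $C^+ \cap B = C$. Likewise $\cl(C \cup \{a'\}) \cap B' = C$.
We identify $\cl(C \cup \{a'\})$ with $C^+$ by means of an element of $G_{(C)}$ which sends $a'$ to $a$.

Take copies $D_1$ of $\cl(B \cup \{a\})$, $D_2$ of $\cl(B' \cup \{a'\})$ and $D_3$ of $\cl(B \cup B')$, and glue them so that
\[ D_1 \cap D_2 = C^+, \qquad D_1 \cap D_3 = B, \qquad D_2 \cap D_3 = B'. \]
This is possible because any two of $C^+, B, B'$ meet in $C$. Let $D$ be the union, with only the edges of the $D_i$.
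For $X \subseteq D$ put $X_i = X \cap D_i$. By inclusion and exclusion,
\[ \delta(X) = \delta(X_1) + \delta(X_2) + \delta(X_3) - \delta(X \cap C^+) - \delta(X \cap B) - \delta(X \cap B') + \delta(X \cap C). \]
We show that each $D_i$ is closed in $D$. If $D_3 \subsetneq X$, then
\[ \delta(X) - \delta(D_3) = [\delta(X_1) - \delta(B)] + [\delta(X_2) - \delta(B')] - [\delta(X \cap C^+) - \delta(C)]. \]
This is positive if $X \cap C^+ = C$.
Otherwise $\delta(X \cap C^+) \geq \delta(C) + 1 = \delta(C^+)$, so $\delta(X \cup C^+) \leq \delta(X)$ by~(\ref{submodularity}), and we may assume that $C^+ \subseteq X$.
Then the first two brackets are at least 1 and the third equals 1. Hence $D_3 \leq D$.

If $D_1 \subsetneq X$, then
\[ \delta(X) - \delta(D_1) = [\delta(X_3) - \delta(B)] + [\delta(X_2) - \delta(X \cap B') - 1]. \]
The second bracket is nonnegative, because $B' \leq D_2$ and $X_2 \not\subseteq B'$.
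The first is positive unless $X_3 = B$. In that case $X \cap B' = C$ and $C^+ \subsetneq X_2$, so the second bracket equals $\delta(X_2) - \delta(C^+) > 0$.
Hence $D_1 \leq D$, and symmetrically $D_2 \leq D$.

By Lemma~\ref{three pieces}, $D \in \mcK_\Gamma$. Embed $D$ over $D_3 = \cl(B \cup B')$ onto a closed subset of $N$.
The images of $D_1$ and $D_2$ are closed, so the image of $a$ is as required.
\hfill $\square$

\begin{prop}\label{rank one}
$\mcM_{\Gamma, v}$ is supersimple with SU-rank 1.
\end{prop}

\noindent
{\bf Proof.}
We apply Fact~\ref{criterion for rank 1}. Let $\varphi(x, \bar b)$ have infinitely many solutions and let $g_0, g_1, \ldots \in G$.
Put $B = \cl(\bar b)$, choose a solution $a \notin B$, and let $B_j = g_j B$ and $a_j = g_j a$.
After passing to a subsequence we may assume that, for each $y \in B$, the sequence $(g_j y)_{j < \omega}$ is constant or injective.
Let $C$ be the set of values of the constant ones.
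An injective sequence eventually leaves every finite set. So after passing to a further subsequence,
\[ B_{n+1} \cap L_n = C \quad \text{ for all $n$, where } L_n = \cl(B_0 \cup \cdots \cup B_n). \]
All $a_j$ lie in one $G_{(C)}$-orbit, since $g_j g_0^{-1}$ fixes $C$ pointwise.

We find $c_n \notin L_n$ which lies in the $G_{(B_j)}$-orbit of $a_j$ for every $j \leq n$.
Let $c_0 = a_0$, and obtain $c_{n+1}$ by applying Lemma~\ref{independence theorem} to the sets $L_n, B_{n+1}$ and the points $c_n, a_{n+1}$.
Then $c_n$ satisfies $\varphi(x, g_j \bar b)$ for all $j \leq n$, so these formulas are consistent along the subsequence.
\hfill $\square$
\\

\noindent
The imaginary elements of $\mcM_{\Gamma, v}$ correspond to the open subgroups of $G$. We now give them coordinates in $N$.

\begin{defin}
For an open subgroup $H$ of $G$, let $\crd(H)$ be the set of points of $N$ with finite $H$-orbit. We call these points the {\em coordinates} of $H$.
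\end{defin}

\noindent
The next lemma is a form of weak elimination of imaginaries, in which all the sorts $N_w$ are needed.
For the corresponding property of free amalgamation theories see \cite{Con}.

\begin{lem}\label{coordinates}
If $H \leq G$ is open, then $\crd(H)$ is finite and closed, and $G_{(\crd(H))}$ is a subgroup of $H$ of finite index.
\end{lem}

\noindent
{\bf Proof.}
Choose $A \leq N$ of least size such that $G_{(A)} \leq H$.
It suffices to prove that $H$ stabilizes $A$ setwise, for then $\crd(H) = A$ by Lemma~\ref{basic properties of N}~(i).
Suppose that it does not. Among the sets $B = hA \neq A$ with $h \in H$, choose one for which $\delta(\cl(A \cup B))$ is greatest; this number is at most $2|A|$.
Put $D = \cl(A \cup B)$ and $C = A \cap B$. Then $C$ is closed, $C \subsetneq A$ and $G_{(B)} \leq H$.
We will show that $G_{(C)} \leq H$, which contradicts the choice of $A$.

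By the extension property there is $k \in G_{(B)}$ such that, with $D' = kD$, the set $D \cup D'$ is closed and is the free amalgam of $D$ and $D'$ over $B$.
Let $A' = kA$. Then $A \cap A' = C$, so $A' \neq A$.
Put
\[ E = \cl(A \cup A'), \qquad E_1 = E \cap D, \qquad E_2 = E \cap D', \qquad E_0 = E \cap B. \]
We have $E \subseteq D \cup D'$, and $\delta(E) \leq \delta(D)$ by the choice of $B$.
Since $E_2 \cup B$ contains $A' \cup B$, whose closure is $D'$, it follows from~(\ref{submodularity}) that
\[ \delta(E_2) - \delta(E_0) \ \geq \ \delta(E_2 \cup B) - \delta(B) \ \geq \ \delta(D) - \delta(B). \]
Therefore
\[ \delta(D) \ \geq \ \delta(E) \ = \ \delta(E_1) + \delta(E_2) - \delta(E_0) \ \geq \ \delta(E_1) + \delta(D) - \delta(B). \]
So $\delta(E_1) \leq \delta(B) = \delta(A)$, and as $A$ is closed we get $E_1 = A$. In the same way $E_2 = A'$.
Thus $A \cup A'$ is closed and is the free amalgam of $A$ and $A'$ over $C$.

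Now let $g \in G_{(C)}$ and $L = \cl(A \cup gA)$.
By the extension property there is an isomorphism $\iota : A \to A''$ over $C$ such that $L \cup A''$ is closed and is the free amalgam of $L$ and $A''$ over $C$.
By Lemma~\ref{basic properties of closure}~(ii), the sets $A \cup A''$ and $gA \cup A''$ are closed. Both are free amalgams over $C$.
Comparing them with $A \cup A'$, we obtain $p, q \in G$ such that, on $A$,
\[ p = \mathrm{id}, \qquad q = g, \qquad pk = qk = \iota. \]
Then $p$, $k$, $(pk)^{-1}qk$ and $q^{-1}g$ all belong to $H$. Hence $q \in H$ and $g \in H$.
\hfill $\square$
\\

\noindent
From now on the frame is allowed to vary.

\begin{prop}\label{isomorphisms}
Frames $\Gamma$ and $\Gamma'$ are isomorphic if and only if $G_\Gamma$ and $G_{\Gamma'}$ are isomorphic.
Moreover, $\Out(G_\Gamma) \cong \Aut(\Gamma)$.
\end{prop}

\noindent
{\bf Proof.}
Write $G, N$ for $G_\Gamma, N_\Gamma$ and $G', N'$ for $G_{\Gamma'}, N_{\Gamma'}$.
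For open subgroups $H, H'$ of $G$, let $H' \preceq H$ mean that $H \cap H'$ has finite index in $H$.
Then
\begin{equation}\label{order and coordinates}
H' \preceq H \ \Longleftrightarrow \ \crd(H') \subseteq \crd(H).
\end{equation}
The implication from left to right is immediate from the definition of $\crd$.
For the converse, if $\crd(H') \subseteq \crd(H)$ then $G_{(\crd(H))} \leq H \cap H'$ by Lemma~\ref{coordinates}.

By the same lemma, $\crd(H) = \es$ only if $H = G$, and $\crd(H) = \{a\}$ only if $H = G_a$.
As singletons are closed, $\crd(G_a) = \{a\}$ for every $a \in N$.
So the point stabilizers are exactly the proper open subgroups $H$ such that $H' \preceq H$ implies $H \preceq H'$ for every proper open $H'$.
This description refers only to the topological group $G$.

Let $\alpha : G \to G'$ be an isomorphism. By the above there is a unique bijection $\pi : N \to N'$ such that $\alpha(G_a) = G'_{\pi(a)}$ for all $a$.
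From $G_{ga} = gG_a g^{-1}$ we get
\[ \alpha(g) = \pi g \pi^{-1} \quad \text{ for all } g \in G. \]
By~(\ref{order and coordinates}), $b \in \cl(X)$ if and only if $G_b \preceq \bigcap_{a \in X} G_a$, so $\pi$ preserves closures.
The edges are the 5-element sets which are closures of 4-element sets, so $\pi$ is an isomorphism of hypergraphs.
It maps orbits onto orbits, so there is a bijection $\gamma : \Gamma \to \Gamma'$ with $\pi(N_v) = N'_{\gamma(v)}$.
In particular $\pi$ preserves bases and tips.

Fix $v \in \Gamma$. Edges of all three labels occur with bases in $N_v$. So there is a permutation $\sigma$ of $\{1,2,3\}$ such that
$\gamma(vr_i) = \gamma(v)r_{\sigma(i)}$ for each $i$.
Suppose that $\sigma$ is nontrivial. Let $\tau$ be a template with two points and $m(\tau) = 1$, and let $n = n(\tau)$.
By Lemma~\ref{codes exist}~(ii), $N_v$ contains a fan with pattern $\sigma^{-1}P_n$. Its image under $\pi$ is a code for $\tau$ in $N'$.
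This code is not correct, because singletons are closed, and we have a contradiction.
Hence $\gamma$ is an isomorphism of frames.

Conversely, let $\gamma : \Gamma \to \Gamma'$ be an isomorphism.
Since $\gamma(vu) = \gamma(v)u$ for every word $u$, recolouring by $\gamma$ carries $\mcK_\Gamma$ onto $\mcK_{\Gamma'}$.
By the uniqueness of $\mcN_{\Gamma'}$ there is an isomorphism of hypergraphs $\pi : N \to N'$ with $\pi(N_v) = N'_{\gamma(v)}$ for all $v$.
Conjugation by $\pi$ is an isomorphism $G \to G'$ which gives rise to $\gamma$ as above.

Finally let $\Gamma' = \Gamma$. We have shown that $\alpha \mapsto \gamma$ is a homomorphism from the group of topological automorphisms of $G$ onto $\Aut(\Gamma)$.
An automorphism $\alpha$ lies in the kernel exactly when $\pi$ preserves colours, that is, when $\pi \in G$.
So the kernel consists of the inner automorphisms.
\hfill $\square$
\\

\noindent
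It remains to produce frames. Let $U$ be a transitive right $F_2$-set. On $\Gamma(U) = U \times \mbZ/6\mbZ$ define
\[ (x, j)r_1 = (x, j+1), \qquad (x, j)r_2 = (x, j + e_j), \qquad (x, j)r_3 = (xw_j, j-1), \]
where $(e_0, \ldots, e_5) = (4, 2, 3, 3, 3, 3)$ and $(w_0, \ldots, w_5) = (s, t, s^{-1}, t^{-1}, 1, 1)$.

\begin{lem}\label{frames from actions}
$\Gamma(U)$ is a frame. The isomorphisms $\Gamma(U) \to \Gamma(U')$ are exactly the maps $(x, j) \mapsto (\psi(x), j)$, where $\psi : U \to U'$ is an isomorphism of $F_2$-sets.
\end{lem}

\noindent
{\bf Proof.}
The three maps are permutations, and $j, j+1, j+e_j, j-1$ are distinct modulo 6.
Using $r_1$ we can move freely within a fibre $\{x\} \times \mbZ/6\mbZ$, and using $r_3$ we can then apply any of $s^{\pm 1}, t^{\pm 1}$ to $x$. This gives~(b).
The points $v$ with $vr_2 = vr_1^4$ are those with $j = 0$.
So an isomorphism preserves $j$ and, as it commutes with $r_1$, has the form $(x, j) \mapsto (\psi(x), j)$.
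Such a map commutes with $r_3$ exactly when $\psi$ commutes with $s$ and $t$.
\hfill $\square$
\\

\noindent
We can now prove the main results, which we first restate.

\bigskip
\noindent
{\bf Theorem~\ref{first main result}}{\em \
For every countable group $\Lambda$ there is an $\omega$-categorical $V_0$-structure $\mcM$, which is 3-transitive and supersimple with SU-rank 1,
such that $\Out(\Aut(\mcM)) \cong \Lambda$.
Hence the groups $\Out(\Aut(\mcM))$, for $\omega$-categorical $\mcM$ with a finite vocabulary, are exactly the countable groups.}

\medskip
\noindent
{\bf Proof.}
List $\Lambda$ as $\lambda_2, \lambda_3, \ldots$, with repetitions allowed, and let $U = \Lambda \times \mbZ$.
Let $s$ send $(\lambda, n)$ to $(\lambda, n+1)$.
Let $t$ exchange $(\lambda, 0)$ and $(\lambda, 1)$, send $(\lambda, n)$ to $(\lambda\lambda_n, n)$ for $n \geq 2$, and fix $(\lambda, n)$ for $n < 0$.
This makes $U$ a transitive $F_2$-set.
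An automorphism of $U$ preserves $\{x : xs = xt\} = \Lambda \times \{0\}$ and commutes with $s$, so it has the form $(\lambda, n) \mapsto (\theta(\lambda), n)$.
Such a map commutes with $t$ exactly when $\theta$ commutes with all right multiplications, that is, when $\theta$ is a left multiplication.
By Lemma~\ref{frames from actions}, $\Aut(\Gamma(U)) \cong \Lambda$.

By Propositions~\ref{finite vocabulary suffices}, \ref{rank one} and~\ref{isomorphisms}, $\mcM = \mcM_{\Gamma(U), v}$ has the required properties, for any $v$.
The last statement follows from Fact~\ref{omega-categorical facts}~(iii).
\hfill $\square$

\bigskip
\noindent
{\bf Theorem~\ref{second main result}}{\em \
Bi-interpretability of $\omega$-categorical $V_0$-structures is Borel bireducible with $E_\infty$. In particular it is not smooth.
The reduction of $E_\infty$ can be chosen so that all its values are 3-transitive and supersimple with SU-rank 1.}

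\medskip
\noindent
{\bf Proof.}
The upper bound is Fact~\ref{Borel facts}~(ii).
For a subgroup $S$ of $F_2$, let $U_S$ be the set of right cosets of $S$, and put
\[ \Gamma_S = \Gamma(U_S), \qquad v_S = (S, 0), \qquad \mcM_S = \mcM_{\Gamma_S, v_S}. \]
The $F_2$-sets $U_S$ and $U_{S'}$ are isomorphic exactly when $S$ and $S'$ are conjugate.
By Lemma~\ref{frames from actions}, Propositions~\ref{finite vocabulary suffices} and~\ref{isomorphisms} and Fact~\ref{omega-categorical facts}~(ii),
this happens exactly when $\mcM_S$ and $\mcM_{S'}$ are bi-interpretable.
In view of Fact~\ref{Borel facts}~(i) and Proposition~\ref{rank one}, it remains to find copies of the structures $\mcM_S$, with universe $\omega$, which depend continuously on $S$.

We present a finite $\Gamma_S$-hypergraph by a finite hypergraph on natural numbers with a word $u$ attached to each point, the colour of the point being $v_S u$.
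The set of presentations is countable and does not depend on $S$.
An equation $v_S u = v_S u'$ is a clopen condition on $S$.
A finite hypergraph has only finitely many enumerated fans, so it is also a clopen condition that a presentation defines a member of $\mcK_{\Gamma_S}$.

Fix a list, in which every entry occurs infinitely often, of all pairs consisting of a presentation $B$ and a partial map from $B$ to $\omega$.
Let $A_0 = \es$. Suppose that the $k$-th pair gives a member $B$ of $\mcK_{\Gamma_S}$ and an isomorphism from a closed subset of $B$ onto a closed subset of $A_k$.
Then let $A_{k+1}$ be the corresponding free amalgam of $A_k$ and $B$, with the least unused numbers as its new points. Otherwise let $A_{k+1} = A_k$.
The union of this chain has the extension property, so it is a copy of $\mcN_{\Gamma_S}$, and each $A_k$ is a locally constant function of $S$.
As $A_k$ is closed, it decides which of its subsets are bases and what their labels are.
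Listing the points of colour $v_S$ in increasing order therefore gives a copy of $\mcM_S$ which depends continuously on $S$.
\hfill $\square$

\bigskip
\noindent
{\bf Proof of Corollary~\ref{corollary about templates}.}
Let $\mcM_S^+$ be the expansion of $\mcM_S$ by the relation $x = y \vee x' = y'$. It has the same automorphisms as $\mcM_S$.
By Proposition~\ref{finite vocabulary suffices} it is a transitive model-complete core, so its endomorphisms preserve every orbit of tuples.
By Fact~\ref{pp facts}~(ii), every polymorphism is an endomorphism applied to one argument, and therefore preserves every union of orbits.
By Fact~\ref{pp facts}~(i), all $\es$-definable relations of $\mcM_S^+$ are pp-definable.
So $\mcM_S^+$ and $\mcM_{S'}^+$ are pp-bi-interpretable if and only if they are bi-interpretable, that is, if and only if $S$ and $S'$ are conjugate.
\hfill $\square$

\begin{examps}
(i) If $S$ is normal in $F_2$, then $\Out(\Aut(\mcM_S)) \cong F_2/S$.
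When the quotient is $\mbZ$, we get a structure with a finite vocabulary which has a self-bi-interpretation of infinite order.
It shifts an infinite chain of sorts of coordinates.

(ii) Every $G_\Gamma$ is {\em $\mathfrak{G}$-finite}, meaning that each open subgroup $H$ has a least open subgroup of finite index.
By Lemma~\ref{coordinates} and~(\ref{order and coordinates}), this subgroup is $G_{(\crd(H))}$.
So $\mathfrak{G}$-finiteness, which is proposed in \cite{NP} as a likely source of smoothness, does not suffice even for finite vocabularies.

(iii) Take the free amalgam of two edges, with bases of colour $v$ and label 1, first over their tips and then over $\es$.
Both amalgams embed onto closed subsets of $N$.
In both cases the eight points of colour $v$ span the same substructure of $\mcM_{\Gamma, v}$, but the two 8-tuples lie in different orbits.
So $\mcM_{\Gamma, v}$ is not homogeneous. As with the stars and triangles of a line graph in \cite{Kop}, the quantifier-free type does not show whether a coordinate is shared.
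Here it takes a code to show it.
\end{examps}

\section{Proof of Lemma~\ref{codes exist}}\label{Technical section}

\noindent
In this section $\Gamma$ is again a fixed frame, with the notation of Section~\ref{Main section}.

The idea is to attach the required fan to a closed set, using a new apex and a new tip for each new edge.
Two things could go wrong. The fan has many edges, so it might violate sparseness; this is prevented by the rapid growth of $f$.
It might also complete a code which we did not intend, and which would then be incorrect.
To exclude this we use that the patterns $P_n$ are rigid and form an antichain, and that the triples inside a subject have label 2, whereas every point of $P_n$ lies in a triple with label 1.

\begin{lem}\label{patterns are rigid}
Let $n, n' \geq 6$ and let $\sigma$ be a permutation of $\{1,2,3\}$.
If $\eta$ is an embedding of $P_{n'}$ into $\sigma P_n$, then $\sigma$ is trivial, $n' = n$ and $\eta$ is the identity.
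\end{lem}

\noindent
{\bf Proof.}
Let $Y$ be the image of $\eta$.
A consecutive triple is determined by its first point, so $Y$ contains at most $n'$ consecutive triples.
If it contains $n'$ of them, then $Y$ is closed under $j \mapsto j+1$, so $Y = \{1, \ldots, n\}$.
Thus the label $\sigma(1)$ occurs at most $n'$ times on $Y$, and the label $\sigma(3)$ at most once.

In $P_{n'}$ the label 2 occurs $\binom{n'}{3} - n' - 1 > n'$ times, and the label 1 occurs $n'$ times.
It follows that $\sigma(2) = 2$, that $\sigma(1) = 1$ and that $n' = n$.
So $\eta$ is an automorphism of $P_n$.
Two points are neighbours modulo $n$ exactly when they lie in two consecutive triples, so $\eta$ is a rotation or a reflection.
It preserves $\{1,2,4\}$, which cuts the cycle into arcs of the distinct lengths $1$, $2$ and $n-3$. Hence $\eta$ is the identity.
\hfill $\square$
\\

\noindent
Let $D \in \mcK_\Gamma$ and $v \in \Gamma$. Let $P$ be a pattern on a set $Y$, with $|Y| \geq 3$, such that
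\begin{equation}\label{old triples have label 2}
\text{all points of $Y \cap D$ have colour $v$, and all triples in $Y \cap D$ have label 2 in $P$.}
\end{equation}
Form a $\Gamma$-hypergraph $D^+$ as follows. Add to $D$ the points of $Y \setminus D$ and one more point $z$, all of colour $v$.
For each triple $T \subseteq Y$, with label $i$ say, add a new point $t_T$ of colour $vr_i$ and the {\em new edge} $\{z, t_T\} \cup T$.

\begin{lem}\label{attaching a fan}
(i) $D^+$ is sparse and $D \leq D^+$.\\
(ii) Every code in $D^+$ is either a code in $D$, or has apex $z$ and is enumerated by an embedding of some $P_n$ into $P$.
\end{lem}

\noindent
{\bf Proof.}
(i) Let $X \subseteq D^+$ with $X \not\subseteq D$, and put $X_0 = X \cap D$.
Let $k$ be the number of new edges contained in $X$, and let $X^-$ be obtained from $X$ by deleting their tips.
Put $l = |X^-|$ and $j = |X^- \setminus D|$.
Then $j \geq 1$, because $X^- = X$ if $k = 0$ and $z \in X^-$ otherwise.
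Each deleted tip lies in exactly one edge, and $X^-$ contains no new edge. Hence
\[ \delta(X) \ = \ \delta(X^-) \ = \ \delta(X_0) + j. \]
This shows that $D \leq D^+$ and that $\delta(X) > 0$. Moreover $|X| = l + k$ and $k \leq \binom{l-1}{3}$.

If $\delta(X) \leq 4$, then $\delta(X_0) \leq 3$, so $|X_0| = \delta(X_0)$ and $l = \delta(X)$.
Then $k = 0$ if $l \leq 3$, and $k \leq 1$ if $l = 4$. In both cases $|X| \leq f(\delta(X))$.
If $\delta(X) \geq 5$, then, as $f$ is strictly increasing,
\[ l \ \leq \ f(\delta(X_0)) + j \ \leq \ f(\delta(X) - 1) + 1, \]
and therefore $|X| \leq l^3 \leq f(\delta(X))$.

(ii) The bases in $D^+$ are the bases in $D$ and the sets $\{z\} \cup T$ for triples $T \subseteq Y$.
Consider a code with apex $z'$ and set $Y'$.
If $z \notin \{z'\} \cup Y'$, then all its bases are bases in $D$, so it is a code in $D$.
If $z' = z$, then $Y' \subseteq Y$ and the pattern of the code is the restriction of $P$, as claimed.

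Suppose finally that $z \in Y'$.
For every triple $T' \subseteq Y' \setminus \{z\}$, the base $\{z'\} \cup T'$ omits $z$ and so lies in $D$.
As $|Y'| \geq 6$, it follows that $z' \in D$ and $Y' \setminus \{z\} \subseteq D$.
In the pattern of the code, $z$ belongs to a triple $\{z, y, y'\}$ with label 1.
So $\{z, z', y, y'\}$ is a base with label 1, which means that $\{z', y, y'\}$ is a triple in $Y \cap D$ with label 1 in $P$.
This contradicts~(\ref{old triples have label 2}).
\hfill $\square$

\bigskip
\noindent
{\bf Lemma~\ref{codes exist}}{\em \
Let $v \in \Gamma$.\\
(i) If $\bar a$ is a tuple of distinct points of $N_v$ which is described by $\tau$, then $\bar a$ is the subject of a code for $\tau$ in $\mcN$.\\
(ii) If $n \geq 6$ and $\sigma$ is a nontrivial permutation of $\{1,2,3\}$, then $N_v$ contains a fan whose pattern is isomorphic to $\sigma P_n$.}

\medskip
\noindent
{\bf Proof.}
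(i) Let $D = \cl(\bar a)$, $n = n(\tau)$ and $m = m(\tau)$.
Let $P$ be a copy of $P_n$ in which the points $6, 8, \ldots, 2m+4$ are the entries of $\bar a$, in order, and the remaining points lie outside $D$.
No two of these positions are neighbours modulo $n$ and none of them is 1, 2 or 4, so~(\ref{old triples have label 2}) holds.

Form $D^+$. By Lemma~\ref{attaching a fan}~(i) it is sparse and $D \leq D^+$, so the codes in $D$ are correct in $D^+$.
By Lemmas~\ref{attaching a fan}~(ii) and~\ref{patterns are rigid}, and the injectivity of $\tau \mapsto n(\tau)$,
the only other code is the code for $\tau$ with apex $z$ and subject $\bar a$.
It is correct, because the closure of $\bar a$ in $D^+$ is $D$.
Hence $D^+ \in \mcK_\Gamma$, and the extension property embeds $D^+$ into $\mcN$ over $D$.

(ii) Let $D = \es$ and $P = \sigma P_n$.
By Lemmas~\ref{attaching a fan} and~\ref{patterns are rigid}, $D^+$ is sparse and contains no code at all.
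So it belongs to $\mcK_\Gamma$ and embeds into $\mcN$.
\hfill $\square$

\end{document}
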